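# Conservation laws for $p$-harmonic systems with antisymmetric potentials, without a Coulomb gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Lio and Rivière proved that planar $p$-harmonic systems with a small antisymmetric potential can be written as conservation laws. We give a short proof that uses only textbook tools. For smooth coefficients, the multiplier $A$ solves a single linear Dirichlet problem, and one level-curve estimate yields its existence, boundedness and invertibility. One mollification then gives the general case. The constants are explicit and independent of both $p$ and the target dimension.

## 1. Introduction

Let $D\subset\mathbb R^2$ be the open unit disc and let $\nabla^\perp=(-\partial_2,\partial_1)$. We write $|\cdot|$ for the Euclidean (Hilbert–Schmidt) norm and $\langle\cdot,\cdot\rangle$ for the corresponding inner product. A *potential* is a measurable pair $\Omega=(\Omega^1,\Omega^2)$ of antisymmetric real $m\times m$ matrix fields on $D$. A dot denotes contraction of the spatial index, as in $\Omega\cdot\nabla u=\sum_\alpha\Omega^\alpha\partial_\alpha u$. Equations are understood in the sense of distributions.

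We prove the main theorem of Da Lio and Rivière.

**Theorem 1** ([DR, Theorem 1]). *There are constants $\sigma,C>0$, independent of $p$, with the following property. Let $p\ge2$, let $u\in W^{1,p}(D,\mathbb R^m)$, and put $f=(1+|\nabla u|^2)^{p/2-1}$. Let $\Omega$ be a potential such that $E:=\int_Df|\Omega|^2<\sigma$ and*
$$-\operatorname{div}(f\nabla u)=f\,\Omega\cdot\nabla u. \tag{1}$$
*Then there are $A\in L^\infty\cap W^{1,2}(D,GL_m(\mathbb R))$ and $B\in W^{1,p/(p-1)}(D,\mathbb R^{m\times m})$ such that*
$$\|\operatorname{dist}(A,SO(m))\|_{L^\infty}^2+\int_Df|\nabla A|^2\le CE,\qquad \int_D\frac{|\nabla B|^2}{f}\le CE,$$
*and*
$$-\operatorname{div}(fA\nabla u)=\nabla^\perp B\cdot\nabla u. \tag{2}$$

In [DR] the constants are not explicit, and $\sigma$ is allowed to depend on $m$.

### Previous proofs

The case $p=2$ is due to Rivière [R1]. He constructs a Coulomb gauge by Uhlenbeck's method [Uh] and then corrects it by solving a coupled elliptic system, using Wente's inequality [We]. Schikorra [Sc] simplified the gauge construction by adapting Hélein's variational method [He].

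For general $p$, the only proof I know is that of [DR]. It has five parts:

1. a weighted Coulomb gauge, obtained by minimising over $SO(m)$-valued maps;
2. a weighted Wente inequality, proved with Green's functions and two approximation arguments;
3. an iteration that solves a coupled Dirichlet–Neumann system for $B$ and a correction to the gauge;
4. a weighted Hodge decomposition and a uniqueness argument that removes an error term;
5. a passage to the limit in a truncation of the weight.

Recent constructions of such conservation laws, for example Bayer's in higher dimensions [Ba], still start from a Coulomb gauge. Di Fratta [DF] avoids gauges in a regularity proof for bounded solutions with $p=2$, under the additional hypothesis that $\operatorname{div}\Omega\in L^q$ for some $q>1$.

### What is new

The proof below removes parts 1, 3 and 4, and uses the Fredholm alternative for one linear equation instead. Part 2 is replaced by a short estimate for smooth functions, Lemma 3. To my knowledge this route is new even for $p=2$. It gives the following stronger statement.

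**Theorem 2.** *Let $f\in L^1(D)$ with $f\ge1$, and let $\Omega$ be a potential with $E:=\int_Df|\Omega|^2<1$. Then there are $A\in L^\infty\cap W^{1,2}(D,GL_m(\mathbb R))$ and $B\in W^{1,1}(D,\mathbb R^{m\times m})$ such that*
$$\nabla^\perp B=f(A\Omega-\nabla A), \tag{3}$$
$$\|\operatorname{dist}(A,SO(m))\|_{L^\infty}\le E,\qquad \int_Df\big(|\nabla A|^2+|A\Omega-\nabla A|^2\big)\le2E. \tag{4}$$
*Moreover, every solution $u\in W^{1,2}(D,\mathbb R^m)$ of (1) with $\int_Df|\nabla u|^2<\infty$ satisfies (2).*

Here the weight need not be related to $u$, and the constants are absolute. The distance from $A$ to $SO(m)$ is bounded by $E$, compared with $\sqrt{CE}$ in Theorem 1.

**Theorem 2 implies Theorem 1, with $\sigma=1$ and $C=3$.** The weight in Theorem 1 satisfies $f\ge1$ and $f(1+|\nabla u|^2)\in L^1$. So Theorem 2 applies and gives (2). By (3) we have $|\nabla B|^2/f=f|A\Omega-\nabla A|^2$, so the two estimates follow from (4) and $E^2\le E$.

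Next, $\sqrt f\in L^{2p/(p-2)}$, read as $L^\infty$ when $p=2$, and $\nabla B/\sqrt f\in L^2$. Hölder's inequality gives $\nabla B\in L^{p/(p-1)}$. Since also $B\in W^{1,1}(D)\subset L^2(D)$, we get $B\in W^{1,p/(p-1)}$. ∎

### The idea and its sources

Equation (3) asks for a solution of the linear equation $\operatorname{div}(f(\nabla A-A\Omega))=0$. The difficulty is to control $A$ in $L^\infty$. The key observation is that antisymmetry cancels $\Omega$ from the equation for $AA^T$. Indeed, for smooth data, (3) implies
$$-\operatorname{div}\big(f\nabla(AA^T)\big)=\nabla^\perp B\cdot\nabla A^T+\nabla A\cdot\nabla^\perp B^T.$$
The right side is a sum of Jacobians, although no gauge has been chosen. We exploit this cancellation directly on the level curves of $|vA|^2$, where $v$ is a constant row vector.

Several ingredients have precedents.

- Lemma 3 adapts the level-curve proofs of Wente's inequality by Bethuel–Ghidaglia [BG] and Topping [To]; see also [DR, Appendix A]. Those proofs use the level curves of a Green's function.
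- Subtracting a constant along a closed curve of zero flux is a classical device; see for example [PS].
- For the different system $-\Delta v=\Omega v$, Rivière [R2] bounds a multiplier by applying the maximum principle to a similar quadratic expression, after constructing a gauge.
- The weighted mollification in Section 4 is standard in optimal transport [AGS, §8.1].

No result from these works is used below. Beyond basic measure theory and Sobolev space theory, we use Sard's theorem, the coarea formula, the Lax–Milgram theorem, the Fredholm alternative, and two standard facts:

- **Scalar regularity** [Ev, §6.3]. If $f\in C^\infty(\overline D)$ is positive, $b\in H_0^1(D)$, and $\operatorname{div}(f\nabla b)\in H^{j-1}(D)$ for an integer $j\ge1$, then $b\in H^{j+1}(D)$.
- **Poincaré's lemma.** Every divergence-free field in $L^1(D,\mathbb R^2)$ equals $\nabla^\perp b$ for some $b\in W^{1,1}(D)$.

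## 2. The oscillation estimate

In Sections 2 and 3, elements of $\mathbb R^m$ are row vectors. We write $\operatorname{osc}=\max_{\overline D}-\min_{\overline D}$.

**Lemma 3.** *Let the weight $f\ge1$ and the potential $\Omega$ be smooth on $\overline D$. Let $a\in C^\infty(\overline D,\mathbb R^m)$ be constant on $\partial D$. Put $X=\nabla a-a\Omega$ and suppose that $\operatorname{div}(fX)=0$. Then*
$$2\operatorname{osc}|a|^2\ \le\ \int_Df\big(|\nabla a|^2+|X|^2\big)\ =\ \int_Df|a\Omega|^2. \tag{5}$$

*Proof.* Testing the equation with $a$ minus its boundary value gives $\int_Df\langle X,\nabla a\rangle=0$. Since $a\Omega=\nabla a-X$, this proves the equality in (5).

Put $w=|a|^2/2$. Antisymmetry gives $\langle a,a\Omega^\alpha\rangle=0$, so
$$\partial_\alpha w=\langle a,X^\alpha\rangle,\qquad\alpha=1,2. \tag{6}$$

We may assume that $w$ is not constant. By Sard's theorem, almost every $t\in(\min w,\max w)$ is a regular value of $w$ and differs from its boundary value. Fix such a $t$. Then $\{w=t\}$ is a nonempty compact one-dimensional submanifold of $D$ without boundary. Let $\gamma$ be one of its components. It is a smooth Jordan curve with unit normal $\nu=\nabla w/|\nabla w|$. The region it encloses lies in $D$, so the divergence theorem gives
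$$\int_\gamma f\,X\cdot\nu\,ds=0. \tag{7}$$

Fix $x_0\in\gamma$. Any other point of $\gamma$ is joined to $x_0$ by two complementary arcs. Since $f\ge1$, it follows that
$$|a-a(x_0)|\le\frac12\int_\gamma f|\nabla a|\,ds\qquad\text{on }\gamma.$$
Let $\Phi=\int_\gamma f|\nabla w|\,ds$, which is positive. By (6) we have $|\nabla w|=\langle a,X\cdot\nu\rangle$ on $\gamma$. Using (7), we obtain
$$
\begin{aligned}
\Phi&=\int_\gamma f\,\langle a-a(x_0),X\cdot\nu\rangle\,ds\\
&\le\frac12\Big(\int_\gamma f|\nabla a|\,ds\Big)\Big(\int_\gamma f|X|\,ds\Big)\\
&\le\frac14\Big(\int_\gamma f|\nabla a|\,ds\Big)^2+\frac14\Big(\int_\gamma f|X|\,ds\Big)^2\\
&\le\frac\Phi4\int_\gamma\frac{f\,(|\nabla a|^2+|X|^2)}{|\nabla w|}\,ds,
\end{aligned}
$$
where the last step is the Cauchy–Schwarz inequality. Dividing by $\Phi$ gives
$$4\le\int_{\{w=t\}}\frac{f\,(|\nabla a|^2+|X|^2)}{|\nabla w|}\,ds\qquad\text{for a.e. }t\in(\min w,\max w).$$
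Integrate in $t$. The coarea formula yields $4\operatorname{osc}w\le\int_Df(|\nabla a|^2+|X|^2)$, which is the inequality in (5). ∎

## 3. Smooth coefficients

**Proposition 4.** *Let the weight $f\ge1$ and the potential $\Omega$ be smooth on $\overline D$, with $E=\int_Df|\Omega|^2<1$. Then the problem*
$$\operatorname{div}\big(f(\nabla A-A\Omega)\big)=0\ \text{ in }D,\qquad A=I\ \text{ on }\partial D \tag{8}$$
*has a solution $A\in C^\infty(\overline D,\mathbb R^{m\times m})$, and this solution satisfies (4).*

*Proof.* **A priori bound.** Let $a$ be as in Lemma 3, with boundary value $v$. Then (5) gives $\max|a|^2\le|v|^2+\frac E2\max|a|^2$, and hence
$$\max|a|^2\le2|v|^2. \tag{9}$$

**Existence.** Consider
$$Lb=-\operatorname{div}(f\nabla b)+\operatorname{div}(f\,b\,\Omega)$$
as an operator from $H_0^1(D,\mathbb R^m)$ to $H^{-1}(D,\mathbb R^m)$. The first term is an isomorphism by the Lax–Milgram theorem. The second is compact by Rellich's theorem.

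If $b\in H_0^1$ and $Lb\in C^\infty(\overline D)$, then $b\in C^\infty(\overline D)$. Indeed, $b\in H^j$ implies $\operatorname{div}(f\nabla b)\in H^{j-1}$, so $b\in H^{j+1}$ by scalar regularity.

In particular, (9) with $v=0$ shows that $L$ is injective. By the Fredholm alternative, $L$ is bijective. For each standard basis vector $e_i$, solve $Lb_i=-\operatorname{div}(fe_i\Omega)$. The matrix $A$ with rows $e_i+b_i$ is a smooth solution of (8).

**Estimates.** For every $v\in\mathbb R^m$, the map $a=vA$ satisfies the hypotheses of Lemma 3 and has boundary value $v$. By (9), the operator norm of $A$ is at most $\sqrt2$ everywhere, so $|A\Omega|^2\le2|\Omega|^2$.

Fix $x\in\overline D$ and choose an orthonormal basis $v_1,\dots,v_m$ of eigenvectors of $A(x)A(x)^T$. The numbers $s_i=|v_iA(x)|$ are the singular values of $A(x)$. Since $|v_iA|=1$ on $\partial D$, we have $|s_i^2-1|\le\operatorname{osc}|v_iA|^2$. Now sum (5) over the maps $a=v_iA$, using $\sum_i|v_iM|^2=|M|^2$ for every matrix $M$:
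$$2\sum_i|s_i^2-1|\le\int_Df\big(|\nabla A|^2+|\nabla A-A\Omega|^2\big)=\int_Df|A\Omega|^2\le2E.$$
This contains the second estimate in (4).

Since $E<1$, it also shows that no $s_i$ vanishes. As $x$ was arbitrary, $\det A$ has no zero in $\overline D$. It equals $1$ on $\partial D$, so it is positive everywhere. The orthogonal factor in the polar decomposition of $A(x)$ therefore lies in $SO(m)$, and
$$\operatorname{dist}(A(x),SO(m))\le\Big(\sum_i(s_i-1)^2\Big)^{1/2}\le\sum_i|s_i^2-1|\le E.\qquad∎$$

## 4. Proof of Theorem 2

Formally, (2) follows from (1), (3) and the product rule. This step needs justification, because $A$ is not known to be an admissible multiplier for test functions in (1). We therefore choose a mollification that both constructs $A$ and justifies the product rule.

**Step 1: mollification.** Let $\rho_k\ge0$ be standard mollifiers supported in the ball of radius $1/k$. Extend $f$ by $1$ outside $D$ and put $f_k=\rho_k*f$. Then $f_k$ is smooth and $f_k\ge1$. Since $|\sqrt{f_k}-\sqrt f|^2\le|f_k-f|$,
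$$\sqrt{f_k}\to\sqrt f\quad\text{in }L^2(D). \tag{10}$$

Let $Y$ be any vector- or matrix-valued field with $\int_Df|Y|^2<\infty$, extended by zero outside $D$. Then $fY\in L^1$, and we define the smooth field
$$Y_k=\frac{\rho_k*(fY)}{f_k}.$$
We claim that
$$\int_Df_k|Y_k|^2\le\int_Df|Y|^2\qquad\text{and}\qquad\sqrt{f_k}\,Y_k\to\sqrt f\,Y\ \text{ in }L^2(D). \tag{11}$$

The Cauchy–Schwarz inequality gives $f_k|Y_k|^2\le\rho_k*(f|Y|^2)$ pointwise. Integrating proves the first claim. Thus $h_k=\sqrt{f_k}\,Y_k$ and $h=\sqrt f\,Y$ satisfy $\|h_k\|_{L^2(D)}\le\|h\|_{L^2(D)}$. Also $h_k\to h$ almost everywhere, by Lebesgue's differentiation theorem. Fatou's lemma applied to $2|h_k|^2+2|h|^2-|h_k-h|^2\ge0$ now proves the second claim.

**Step 2: construction of $A$ and $B$.** Take $Y=\Omega$. The fields $\Omega_k$ are smooth potentials, and $\int_Df_k|\Omega_k|^2\le E$ by (11). Let $A_k$ be given by Proposition 4 for the pair $(f_k,\Omega_k)$.

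By (4) and $f_k\ge1$, the sequence $A_k$ is bounded in $L^\infty\cap W^{1,2}$. After passing to a subsequence, $A_k\to A$ almost everywhere and weakly in $W^{1,2}$. Then $\operatorname{dist}(A,SO(m))\le E<1$ almost everywhere. In particular, $A$ is bounded and invertible almost everywhere.

The sequence $\sqrt{f_k}\,\nabla A_k$ is bounded in $L^2$. By (10) and the weak convergence of $\nabla A_k$, it converges to $\sqrt f\,\nabla A$ in distributions. Hence
$$\sqrt{f_k}\,\nabla A_k\rightharpoonup\sqrt f\,\nabla A\quad\text{weakly in }L^2(D). \tag{12}$$
By (11) and dominated convergence, $A_k\sqrt{f_k}\,\Omega_k\to A\sqrt f\,\Omega$ in $L^2(D)$. Therefore
$$Z_k:=\sqrt{f_k}\,(A_k\Omega_k-\nabla A_k)\ \rightharpoonup\ Z:=\sqrt f\,(A\Omega-\nabla A)\quad\text{weakly in }L^2(D).$$
Weak lower semicontinuity of the $L^2$ norm gives the second estimate in (4).

By (10), the equation $\operatorname{div}(\sqrt{f_k}\,Z_k)=0$ passes to the limit. So the $L^1$ field $\sqrt f\,Z=f(A\Omega-\nabla A)$ is divergence free. Poincaré's lemma, applied to each entry, gives $B\in W^{1,1}$ satisfying (3).

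**Step 3: the conservation law.** Let $u$ solve (1), with $\int_Df|\nabla u|^2<\infty$. Put $V=\nabla u$ and $g=f\,\Omega\cdot\nabla u\in L^1(D)$, both extended by zero. Define $V_k$ as in Step 1, so that $f_kV_k=\rho_k*(fV)$.

On any compact subset of $D$ and for $k$ large, mollifying (1) gives $-\operatorname{div}(f_kV_k)=\rho_k*g$. The product rule for smooth functions then gives, on that set,
$$-\operatorname{div}(A_k\,f_kV_k)=A_k\,(\rho_k*g)-\big(\sqrt{f_k}\,\nabla A_k\big)\cdot\big(\sqrt{f_k}\,V_k\big).$$

We have $f_kV_k\to f\nabla u$ and $\rho_k*g\to g$ in $L^1(D)$, while $A_k\to A$ boundedly and almost everywhere. Hence $A_kf_kV_k\to fA\nabla u$ and $A_k(\rho_k*g)\to Ag$ in $L^1(D)$. In the last term, the first factor converges weakly in $L^2$ by (12), and the second converges strongly in $L^2$ by (11). Passing to the limit in distributions and using (3), we obtain
$$-\operatorname{div}(fA\nabla u)=fA\Omega\cdot\nabla u-f\,\nabla A\cdot\nabla u=\nabla^\perp B\cdot\nabla u.$$
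This proves Theorem 2, and with it Theorem 1. ∎
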